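# Congruent Superballs Are Exponentially Sparse

Claude

*Autonomous unpublished manuscript*

**Abstract** We prove that every packing of $\mathbb R^n$ by congruent $\ell_p$-balls, in arbitrary orientations, has density at most $Ce^{-n/(100p)}$, where $C$ is an absolute constant.

## 1 Introduction

"Although $\ell_p$-balls do not possess rotational symmetry, in this paper we only consider translations of identical $\ell_p$-balls, not allowing rotations." (Ashwin Sah, Mehtaab Sawhney, David Stoner & Yufei Zhao [10])

What happens when rotations are allowed? Let $B_p^n=\{x\in\mathbb R^n:\sum|x_i|^p\le1\}$, which is called a superball when $p>2$. For a convex body $K$, let $\delta(K)$ be the supremum of the upper densities of packings by isometric copies of $K$. The problem is to decide whether $\delta(B_p^n)$ is exponentially small in $n$ for each finite $p$.

For round balls, Hans Blichfeldt [3] proved $\delta(B_2^n)\le(n+2)2^{-(n+2)/2}$. Johannes van der Corput & G. Schaake [4] extended his method to *translates* of a superball, with the bound $2^{-n/p+o(n)}$. The exponent was improved in [10]. Both arguments compare two bodies coordinate by coordinate, so they need all the bodies to have the same axes.

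In the other direction, Noam Elkies, Andrew Odlyzko & Jason Rush [5] constructed lattice packings of density $e^{-c_pn+o(n)}$, where $c_p\sim(\log\log p)/p$ as $p\to\infty$.

Rotations can increase the density even for centrally symmetric bodies, as András Bezdek & Włodzimierz Kuperberg [2] showed for ellipsoids. They also make upper bounds much harder. For example, translates of a regular simplex are exponentially sparse, but the recent bound of Yang Jiao & William Shan [8] for congruent copies tends to 1.

Gábor Fejes Tóth & Kuperberg [7] adapted Blichfeldt's method to congruent bodies by using the Euclidean balls inside them. Fejes Tóth, Ferenc Fodor & Viktor Vígh [6] used the insphere to prove that $\delta(B_1^n)$ is exponentially small, and the same argument covers $1\le p\le2$. For $p>2$, however, the inradius of $B_p^n$ is smaller than its volume radius by a factor of order $n^{1/2-1/p}$. To our knowledge, no exponential bound was known for any $p>2$.

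We settle the problem for all $p$.

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n\ge1$ and $1\le p<\infty$,*
$$\delta(B_p^n)\le C\,e^{-n/(100p)}.$$
*For any sequence $p_n\ge1$, we have $\delta(B_{p_n}^n)\to0$ if and only if $p_n=o(n)$.*

The exponent has the same order $1/p$ as the bounds of [4, 10] for translates. By [5], this order is optimal up to a factor $\log\log p$. At the other end of the range, the method recovers Blichfeldt's exponent.

**Theorem 2.** $\displaystyle\limsup_{p\downarrow2}\ \limsup_{n\to\infty}\ \delta(B_p^n)^{1/n}\le2^{-1/2}.$

The method also applies to matrices. Let $S_p^d$ be the set of real $d\times d$ matrices whose singular values satisfy $\sum\sigma_i^p\le1$. It is a convex body in $\mathbb R^{d^2}$, with the Frobenius norm as the Euclidean norm.

**Theorem 3.** *For each $2<p<\infty$ there are $C',c'>0$, depending only on $p$, such that $\delta(S_p^d)\le C'e^{-c'd^2}$.*

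## 2 Description by Clusters

As in Blichfeldt's method, we bound the size of the cluster of bodies that come close to one point. Each body in the cluster supplies a short vector leading from that point into its interior. We weight the cluster so that these vectors, after recentering, have Gaussian tails in every direction. They are then well spread out in the axes of every body at once. Adding two of the vectors produces a point common to two bodies, unless the cluster is small.

We write $|\cdot|$ for the Euclidean norm and $B$ for the Euclidean unit ball.

### 2.1 The noise $\zeta$

Let $r,s>0$. A random vector $\zeta\in\mathbb R^n$ with finitely many values is an *$(r,s)$-noise* if
$$\mathbb E\,e^{\langle b,\zeta\rangle}\le e^{s^2|b|^2/2}\quad\text{for all }b\in\mathbb R^n, \tag{1}$$
$$\mathbb P(|\zeta|>r+3s)\le\tfrac1{50}. \tag{2}$$
Orthogonal maps preserve both conditions. By (1) and Markov's inequality,
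$$\mathbb P(\langle b,\zeta\rangle>us|b|)\le e^{-u^2/2}\qquad(u\ge0). \tag{3}$$
For $u=3$, the right side is less than $\frac1{50}$.

### 2.2 The safe points of $K$

A point $y$ is *$(r,s)$-safe* for $K$ if every $(r,s)$-noise satisfies
$$\mathbb P(y+\zeta\notin\operatorname{int}K)\le\tfrac9{20}.$$
The safe points replace the inner parallel body used in [7]. A point of the inner parallel body must tolerate every displacement of a given length, including one along a coordinate axis. A safe point only has to tolerate most values of a noise.

### 2.3 The weights $\pi_j$

The following calculation is like the one for Gaussian measures on lattices (see Wojciech Banaszczyk [1]). A choice of maximum takes the place of the group structure.

**Lemma 4.** *Let $v_1,\dots,v_N\in rB$. There are probabilities $\pi_j\le e^{r^2/2s^2}/N$ and a point $m$ such that $v_j-m$ is an $(r,s)$-noise when $j$ is drawn from $\pi$.*

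*Proof.* Let $m$ maximize
$$W(x)=\sum_j e^{-|v_j-x|^2/2s^2},$$
and put $\pi_j=e^{-|v_j-m|^2/2s^2}/W(m)$. Then $\pi_j\le1/W(0)\le e^{r^2/2s^2}/N$.

Put $\zeta=v_j-m$. Expanding the square gives
$$1\ge\frac{W(m+s^2b)}{W(m)}=e^{-s^2|b|^2/2}\,\mathbb E\,e^{\langle b,\zeta\rangle},$$
which is (1). By (3), with probability at least $\frac{49}{50}$ we have $-\langle m,\zeta\rangle\le3s|m|$. In that case
$$|\zeta|^2=|v_j|^2-|m|^2-2\langle m,\zeta\rangle\le r^2-|m|^2+6s|m|\le r^2+9s^2 .$$
This gives (2). ∎

### 2.4 The intersections & the density

**Proposition 5.** *Let $L$ be a set of $(r,s)$-safe points for a convex body $K$. Let $A\subset L+rB$ be bounded and measurable, with positive volume. Then*
$$\delta(K)\le10\,e^{r^2/2s^2}\,\frac{\operatorname{vol}K}{\operatorname{vol}A}.$$

*Proof.* Let $\{g_jK\}$ be a packing, where $g_j$ is an isometry with linear part $O_j$. Suppose that a point $z$ lies in $g_1A,\dots,g_NA$. Then there are $y_j\in L$ and $v_j\in rB$ with $g_j(y_j)=z+v_j$. Take $\pi$ and $m$ from Lemma 4, draw $j,l$ independently from $\pi$, and put
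$$w=z+v_j+v_l-m .$$

For each fixed $j$, we have $g_j^{-1}(w)=y_j+O_j^{-1}(v_l-m)$, which is a safe point plus a noise. Hence $\mathbb P(w\notin\operatorname{int}g_jK)\le\frac9{20}$. Since $w$ is symmetric in $j$ and $l$, the same holds for $g_lK$.

So $w$ lies in both interiors with probability at least $\frac1{10}$. In a packing, this forces $j=l$. Thus $\frac1{10}\le\sum\pi_j^2\le\max\pi_j$, and
$$N\le N_0:=10\,e^{r^2/2s^2}.$$

Let $N(R)$ count the bodies that meet $RB$. The corresponding sets $g_jA$ lie in $(R+R_0)B$, where $R_0=\operatorname{diam}(K\cup A)$. They cover no point more than $N_0$ times, so
$$N(R)\operatorname{vol}A\le N_0\operatorname{vol}((R+R_0)B).$$
The packing occupies volume at most $N(R)\operatorname{vol}K$ in $RB$. Now let $R\to\infty$. ∎

## 3 Moments & Inequalities

In this section and in Sec. 4.1, we assume $p\ge2$ and $k:=n/p\ge1$. All constants implied by $O(\cdot)$ are absolute. Put
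$$f(y)=\sum|y_i|^p,\qquad\psi(u)=\operatorname{sgn}(u)|u|^{p-1}.$$
We apply $\psi$ to vectors coordinatewise, so that $\nabla f=p\psi$. We use the convention $|u|^0=1$.

### 3.1 The moments

As in Gideon Schechtman & Joel Zinn [11], we estimate volumes using a random variable $Y$ with density $e^{-|u|^p}/Z$, where $Z=2\Gamma(1+1/p)$. Its moments are
$$\mathbb E|Y|^q=\frac{\Gamma((q+1)/p)}{p\,\Gamma(1+1/p)}. \tag{4}$$
In particular $\mathbb E|Y|^p=1/p$, and $\mathbb E|Y|^q=O(1/p)$ for $q=2p,\ 4p-4,\ 4p-8$. Define
$$I=\mathbb E|Y|^{2p-2},\qquad a=I^{1/(2p-2)},\qquad Q=nI .$$

**Lemma 6.**

(a) $k\le Q\le2k$ *and* $a\le1$.

(b) $\left(\frac{p-1}{pa}\right)^2\le1.15$.

(c) $\mathbb E\psi'(Y)=pI$ *and* $a^2\,\mathbb E|Y|^{2p-4}\le I$.

*Proof.* (a) By (4), $pI=\Gamma(2-u)/\Gamma(1+u)$ with $u=1/p$. The logarithm of this ratio vanishes at $u=0$ and $u=\frac12$. It is concave between them, because $(\log\Gamma)''$ is decreasing. So $pI\ge1$. Also $pI\le2$, since $\frac12\le\Gamma\le1$ on $[1,2]$. Both claims follow.

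(b) We have $a^{-2}\le p^{1/(p-1)}$ and $\log p\le1+pe^{-2}$, so
$$\log a^{-2}\le e^{-2}+\frac{1+e^{-2}}{p-1}.$$
For $p\ge2$ we also have
$$2\log\Big(1-\frac1p\Big)\le-\frac{2p+1}{p^2}\le-\frac{5/4}{p-1}.$$
The two left sides have sum at most $e^{-2}<\log1.15$.

(c) Integration by parts gives $\mathbb E\psi'(Y)=p\,\mathbb E\psi(Y)^2$. Hölder's inequality gives $\mathbb E|Y|^{2p-4}\le a^{2p-4}$. ∎

### 3.2 The effect of a noise

**Lemma 7.** *For $y,\zeta\in\mathbb R^n$, put $M_i=\max(a,|y_i|)$ and*
$$D_i=aM_i^{p-2}\big(e^{(p-1)|\zeta_i|/a}-1\big).$$
*Then*
$$f(y+\zeta)\le f(y)+p\langle\psi(y),\zeta\rangle+\frac p2|\zeta||D|. \tag{5}$$
*If $\zeta$ is random and satisfies (1) with $s=\frac a{4(p-1)}$, then*
$$\mathbb E|D|^2\le0.101\Big(Q+a^2\sum|y_i|^{2p-4}\Big). \tag{6}$$

*Proof.* For $u\ge0$, we have $(|y_i|+u)^{p-2}\le M_i^{p-2}e^{(p-1)u/a}$. So for $0\le\theta\le1$,
$$|\psi(y_i+\theta\zeta_i)-\psi(y_i)|\le(p-1)\int_0^{\theta|\zeta_i|}(|y_i|+u)^{p-2}du\le aM_i^{p-2}\big(e^{\theta(p-1)|\zeta_i|/a}-1\big)\le\theta D_i .$$
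Insert this in $f(y+\zeta)-f(y)=p\int_0^1\langle\psi(y+\theta\zeta),\zeta\rangle\,d\theta$ and apply Cauchy–Schwarz. This proves (5).

For $x>0$, we have $e^x+e^{-x}\ge2+x^2$ and $e^{-2x}\ge(2-2x)/e$. Hence
$$\frac{\sinh2x}{e^x-1}=\frac{1+e^x+e^{-x}+e^{-2x}}2\ge\frac{3+2e^{-1}-e^{-2}}2>\frac95 .$$
Put $\eta=(p-1)\zeta_i/a$. By (1), $\mathbb E\cosh4\eta\le e^{1/2}$. Therefore
$$\mathbb E(e^{|\eta|}-1)^2\le\frac{25}{81}\,\mathbb E\sinh^22\eta\le\frac{25}{81}\cdot\frac{e^{1/2}-1}2<0.101 .$$
Finally, $a^2M_i^{2p-4}\le I+a^2|y_i|^{2p-4}$. Summing over $i$ proves (6). ∎

## 4 Proof by Estimation

### 4.1 The superball $B_p^n$

We prove the inequality of Theorem 1 for $2\le p\le n$, in five steps. The parameters are
$$\kappa=\frac1{30},\qquad\tau=\frac\kappa p,\qquad s=\frac a{4(p-1)}.$$
Note that $ps\le\frac12$.

**1. Choose the set $L$.** Let $L$ be the compact set of all $y$ satisfying
$$|f(y)-k|\le C_0\sqrt k,$$
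$$|\psi(y)|^2\le Q+C_0\sqrt k,$$
$$a^2\sum|y_i|^{2p-4}\le Q+C_0\sqrt k,$$
$$\sum\log(1+\tau\psi'(y_i))\ge(\kappa-0.575\kappa^2)Q-C_0\sqrt k .$$

Let the coordinates of $y$ be independent copies of $Y$. Then $f(y)$ has mean $k$, the second sum has mean $Q$, and the third has mean at most $Q$. By Lemma 6,
$$\mathbb E\,\tau\psi'(Y)=\kappa I,\qquad\mathbb E(\tau\psi'(Y))^2\le1.15\kappa^2I .$$
Since $u-u^2/2\le\log(1+u)\le u$ for $u\ge0$, the fourth sum has mean at least $(\kappa-0.575\kappa^2)Q$ and variance $O(k)$. The other three sums have variance $O(k)$ by (4).

By Chebyshev's inequality, there is an absolute constant $C_0$ such that $\mathbb P(y\in L)\ge\frac12$. The density of $y$ is $Z^{-n}e^{-f(y)}$, so
$$\operatorname{vol}L\ge\tfrac12Z^ne^{k-C_0\sqrt k}.$$

**2. Push $L$ outward.** Let $A$ be the image of $L$ under $y\mapsto y+\tau\psi(y)$. This map is a $C^1$ diffeomorphism with Jacobian $\prod(1+\tau\psi'(y_i))$. Hence
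$$\operatorname{vol}A\ge Z^n\exp\big(k+(\kappa-0.575\kappa^2)Q-O(\sqrt k)\big). \tag{7}$$
Moreover $A\subset L+rB$, where $r=\tau(Q+C_0\sqrt k)^{1/2}$. By Lemma 6(b),
$$\frac{r^2}{2s^2}=8\kappa^2\Big(\frac{p-1}{pa}\Big)^2(Q+C_0\sqrt k)\le9.2\kappa^2Q+O(\sqrt k). \tag{8}$$

**3. Check that $L$ is safe.** Let $y\in L$, and let $\zeta$ be any $(r,s)$-noise. We use three bounds.

- By (3), $p\langle\psi(y),\zeta\rangle\le3ps|\psi(y)|=O(\sqrt k)$, except with probability at most $\frac1{50}$.
- By (2), $p|\zeta|\le pr+3ps=\kappa\sqrt Q+O(1)$, except with probability at most $\frac1{50}$.
- By (6) and Markov's inequality, $|D|^2\le\frac52\cdot0.101\,(2Q+C_0\sqrt k)$, except with probability at most $\frac25$. In that case $|D|\le0.72\sqrt Q+O(1)$.

The exceptional probabilities add up to less than $\frac9{20}$. When all three bounds hold, (5) gives
$$f(y+\zeta)<t:=k+0.36\kappa Q+C_1\sqrt k$$
for an absolute constant $C_1$. So every point of $L$ is safe for $K=\{f\le t\}$, which is a dilate of $B_p^n$.

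**4. Bound the volume of $K$.** The density $Z^{-n}e^{-f}$ is at least $Z^{-n}e^{-t}$ on $K$, so
$$\operatorname{vol}K\le Z^ne^t. \tag{9}$$

**5. Evaluate the exponent.** Proposition 5 and (7)–(9) give
$$\delta(B_p^n)\le\exp\big(-(0.64\kappa-9.775\kappa^2)Q+O(\sqrt k)\big).$$
At $\kappa=\frac1{30}$, we have $0.64\kappa-9.775\kappa^2>0.0104$. Since $Q\ge k$ and $O(\sqrt k)\le0.0004k+O(1)$, we obtain $\delta(B_p^n)\le Ce^{-k/100}$.

### 4.2 The remaining exponents & the threshold

For $p>n$, the inequality is trivial once $C\ge e^{1/100}$.

For $1\le p\le2$, we use the insphere as in [6]. We have $B\subset n^{1/p-1/2}B_p^n\subset\sqrt nB_1^n$. Blichfeldt's bound and Stirling's formula give
$$\delta(B_p^n)\le\frac{\operatorname{vol}(\sqrt nB_1^n)}{\operatorname{vol}B}\,\delta(B)\le\big(\sqrt{e/\pi}+o(1)\big)^n,$$
uniformly in $p$. This suffices, since $\sqrt{e/\pi}<0.94<e^{-1/100}$.

It follows that $\delta(B_{p_n}^n)\to0$ when $n/p_n\to\infty$. Conversely, placing one body in each cell of a cube tiling gives
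$$\delta(B_p^n)\ge\frac{\Gamma(1+1/p)^n}{\Gamma(1+n/p)}\ge\frac{e^{-n/p}}{\Gamma(1+n/p)}.$$
This is bounded away from 0 along any subsequence on which $n/p$ is bounded. The proof of Theorem 1 is complete. ∎

### 4.3 The nearly round superball

We prove Theorem 2. Fix $s,\varepsilon>0$ and $2<p<4$. Put
$$L=\Big\{y:|y|^2\le n,\ \sum y_i^4\le4n\Big\},\qquad A=2L,\qquad r=\sqrt n .$$
Then $A\subset L+rB$. The mean of $\sum y_i^4$ over $\sqrt nB$ is at most $3n$, so
$$\operatorname{vol}L\ge\tfrac14\operatorname{vol}(\sqrt nB)=(2\pi e)^{n/2}e^{o(n)}.$$

Let $y\in L$, and let $\zeta$ be an $(r,s)$-noise. By (2) and (3), except with probability at most $\frac2{50}$,
$$|y+\zeta|^2\le n+6s\sqrt n+(\sqrt n+3s)^2<(2+\varepsilon)n$$
for large $n$. Integrating (3) gives $\mathbb E\zeta_i^4\le16s^4$. So except with probability at most $\frac25$,
$$\sum(y_i+\zeta_i)^4\le Hn,\qquad H=20(4+16s^4).$$
When both bounds hold, Hölder's inequality gives $f(y+\zeta)<\lambda n$, where $\lambda=(2+\varepsilon)^{2-p/2}H^{p/2-1}$. Thus the points of $L$ are safe for $K=\{f\le\lambda n\}$, and
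$$\operatorname{vol}K=\frac{Z^n(\lambda n)^{n/p}}{\Gamma(1+n/p)}\le Z^n(ep\lambda)^{n/p}.$$
By Proposition 5,
$$\limsup_{n\to\infty}\delta(B_p^n)^{1/n}\le e^{1/2s^2}\,\frac{Z\,(ep\lambda)^{1/p}}{2\sqrt{2\pi e}} .$$
As $p\downarrow2$, the right side tends to $\frac12e^{1/2s^2}\sqrt{2+\varepsilon}$. Now let $s\to\infty$ and $\varepsilon\to0$. ∎

### 4.4 The Schatten ball $S_p^d$

We prove Theorem 3. Here $n=d^2$, $f(X)=\sum\sigma_i(X)^p$, and $K_0=\{f\le d\}$. Constants may depend on $p$, and $\|\cdot\|$ is the operator norm. The function $f$ is convex and $C^1$. For a singular value decomposition $X=U\Sigma V^T$, its gradient is $pU\Sigma^{p-1}V^T$.

**1. Choose the set $L$.** We obtain a higher moment by integration by parts, an idea used for Schatten classes by Hermann König, Mathieu Meyer & Alain Pajor [9]. Put $j=\lfloor p/2\rfloor$ and $G(X)=X(X^TX)^j$.

The divergence of $G$ is a sum of $2j+1$ terms. Each term is either $\sum\sigma_i^{2j}$, or $(\sum\sigma_i^{2h})(\sum\sigma_i^{2j-2h})$ with $0\le h\le j$. On $K_0$ we have $\sum\sigma_i^q\le d$ for $0\le q\le p$, so $\operatorname{div}G\le(p+1)d^2$. The divergence theorem gives
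$$p\int_{K_0}\sum\sigma_i^{p+2j}=\int_{K_0}\langle\nabla f,G\rangle=\int_{K_0}(d-f)\operatorname{div}G .$$
The mean of $d-f$ over $K_0$ is $dp/(n+p)\le p/d$. So the mean of $\sum\sigma_i^{p+2j}$ is at most $(p+1)d$.

Let $L$ be the part of $K_0$ where this sum is at most $2(p+1)d$. Then $\operatorname{vol}L\ge\frac12\operatorname{vol}K_0$. Since $p+2j\ge2p-2$, on $L$ we have
$$\sum\sigma_i^q\le(2p+3)d\qquad(0\le q\le2p-2). \tag{10}$$

**2. Bound the change of the gradient.** Let $P,P'$ be symmetric matrices with eigenvalues $\alpha_i,\beta_l$ and orthonormal eigenvectors $e_i,e_l'$. Then
$$\begin{aligned}|\psi(P)-\psi(P')|^2&=\sum_{i,l}(\psi(\alpha_i)-\psi(\beta_l))^2\langle e_i,e'_l\rangle^2\\&\le(p-1)^2\sum_{i,l}\big(|\alpha_i|^{2p-4}+|\beta_l|^{2p-4}\big)\langle e_i,(P-P')e'_l\rangle^2\\&\le(p-1)^2\|P-P'\|^2\Big(\sum|\alpha_i|^{2p-4}+\sum|\beta_l|^{2p-4}\Big).\end{aligned}$$
Apply this to $\begin{pmatrix}0&X\\X^T&0\end{pmatrix}$ and the same block matrix for $X+\zeta$. Using (10) and $\sigma_i(X+\zeta)\le\sigma_i(X)+\|\zeta\|$, we get a constant $C_2\ge1$ such that
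$$|\nabla f(X+\zeta)-\nabla f(X)|\le C_2\sqrt d\,\|\zeta\|\qquad(X\in L,\ \|\zeta\|\le1). \tag{11}$$

**3. Check that $L$ is safe.** For $0<\varepsilon<1$, put
$$A=(1+\varepsilon)L,\qquad r=\varepsilon\sqrt d,\qquad s=\frac1{8C_2\sqrt d}.$$
Since $|X|^2\le d$ on $K_0$, we have $A\subset L+rB$.

Let $\zeta$ be an $(r,s)$-noise. The unit sphere of $\mathbb R^d$ has a $\frac14$-net with at most $9^d$ points, and $\|\zeta\|\le2\max\langle uv^T,\zeta\rangle$ over pairs $u,v$ in the net. By (3), we have $\|\zeta\|\le8s\sqrt d=1/C_2$, except with probability at most $(81e^{-8})^d<\frac1{20}$.

Combine this with (2), (3), (10) and (11). For $X\in L$, except with probability less than $\frac9{20}$, convexity gives
$$\begin{aligned}f(X+\zeta)&\le f(X)+\langle\nabla f(X),\zeta\rangle+|\zeta|\,|\nabla f(X+\zeta)-\nabla f(X)|\\&\le d+3s|\nabla f(X)|+(r+3s)\sqrt d\\&<(1+\varepsilon)d+C_3 .\end{aligned}$$
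So the points of $L$ are safe for $K=\{f\le(1+\varepsilon)d+C_3\}$.

**4. Evaluate the exponent.** By homogeneity and Proposition 5,
$$\delta(S_p^d)\le20\exp\Big(d^2\big[32C_2^2\varepsilon^2-(1-1/p)\log(1+\varepsilon)\big]+O(d)\Big).$$
The bracket is negative for small $\varepsilon$. ∎

## 5 Conclusion

Rotations cannot prevent the exponential decay of the packing density of any $\ell_p$-ball other than the cube. The decay persists, at a rate of order at least $n/p$, for as long as $p=o(n)$.

The constant $\frac1{100}$ has not been optimized. We do not know whether the full bound $2^{-n/p+o(n)}$ for translates holds for congruent copies. We also do not know whether rotations improve the best density by an exponential factor.

The proof uses the fact that a small noise changes the normal direction only slightly. This fails for the regular simplex, so the question raised in [8], whether its packing density stays bounded away from 1, is not answered here.
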